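\documentclass[12pt,reqno]{amsart}

\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\La}{\Lambda}
\newcommand{\fuk}{\mathcal{F}uk}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Optimal energy bounds in persistence K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Triangulated persistence category, Euler pairing, Fukaya category, barcode}
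\subjclass[2020]{53D12, 55N31 (Primary); 18F30, 53D37, 53D40 (Secondary)}

\begin{abstract}
Biran, Cornea and Zhang used the Euler pairing on persistence $K$-theory to bound from below the energy that separates an iterated cone of exact Lagrangians from an embedded Lagrangian. We find the optimal form of their bound. The gap of the pairing is replaced by a larger $L^1$ semi-norm and the constant $1/4$ by $1$. We show that the result cannot be improved, in any dimension and for any value of the pairing. For cones with $k$ terms in a fixed $K$-class we raise the order of the bound from $k^{-2}$ to the optimal $k^{-1}$. We also compute the exact energy in their example.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the optimal form of an inequality of Biran, Cornea and Zhang \cite{BCZ-K} in the $K$-theory of triangulated persistence categories (TPCs). The setting, reviewed in Section \ref{s:pre}, is the persistence Fukaya category of a finite family $\X$ of closed exact Lagrangians in a Liouville manifold $X^{2n}$. A \emph{reduced decomposition} $D$ of an embedded Lagrangian $N\in\X$ is an iterated cone of $n_D$ Lagrangians together with an $r$-isomorphism from this cone to $N$. Its weight $w(D)=r$ is thought of as the energy spent in resolving the double points of the union of these Lagrangians.

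The $K$-class $[D]$ has a self-pairing $P_D=\kappa([D],[D])$, which is a polynomial $\sum c_\alpha t^\alpha$ with real exponents. The class of an embedded Lagrangian has constant self-pairing, and Theorem 8.1.4 of \cite{BCZ-K} makes this obstruction quantitative:
\begin{equation}\label{eq:old}
 w(D)\ \geq\ \frac14\cdot\frac{\gap(P_D)}{n_D^2\,b(D)}.
\end{equation}
Here $\gap(P_D)$ measures the smallest spacing of the non-negative exponents, and $b(D)$ is the largest number of bars in the Floer homology of two terms of $D$. In the notation of that paper, \eqref{eq:old} reads $\mathscr R^{\F}(N)\geq 1/4$. We know of no later improvement.

\medskip

In Section \ref{s:lower} we prove (Theorem \ref{t:lower}) that
\begin{equation}\label{eq:new}
 w(D)\ \geq\ \frac{\|P_D\|}{n_D^2\,b(D)},\qquad\text{where}\quad
 \|P_D\|=\int_0^\infty\Bigl|\sum_{\alpha>s}c_\alpha\Bigr|\,ds .
\end{equation}
We always have $\|P_D\|\geq\gap(P_D)$, so $\mathscr R^{\F}(N)\geq1$. The gap vanishes whenever $P_D$ has a non-zero constant term, whereas $\|P_D\|$ is positive for every non-constant $P_D$.

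\medskip

Section \ref{s:opt} shows that \eqref{eq:new} is optimal. The polynomial $P_D$ necessarily satisfies $P_D(t^{-1})=(-1)^nP_D(t)$ and $P_D(1)=\chi(N)$. Fix any $n\geq1$, any diffeomorphism type of $N$, and any non-constant polynomial $P$ with these two properties. Theorem \ref{t:opt} states that
\begin{equation}\label{eq:inf}
 \inf\bigl\{\,n_D^2\,b(D)\,w(D)\ \big|\ P_D=P\,\bigr\}=\|P\|,
\end{equation}
where $X$ and $\X$ are allowed to vary. In particular, the infimum of $\mathscr R^{\F}(N)$ is exactly $1$ in every dimension. The examples are built in plumbings of cotangent bundles. They also show that the factor $n_D^2\,b(D)$ has the correct order in both variables.

\medskip

In these examples the class $[D]$ changes as $n_D$ grows. In Section \ref{s:class} we fix the class, as in the question that motivates \eqref{eq:old}: how close to an embedded Lagrangian can a representative of a given class $A$ be, if $\kappa(A,A)$ is not constant? For fixed $\X$ and $A$ we obtain a lower bound of order $1/n_D$, and this order is optimal (Theorem \ref{t:class}). If the terms of $D$ are taken from Lagrangians whose intersection points have actions in a discrete subgroup of $\R$, then
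\begin{equation}\label{eq:lin}
 w(D)\ \geq\ \frac{\sigma(A)}{n_D}
\end{equation}
for an explicit $\sigma(A)>0$. This bound involves no bar count and does not depend on $N$.

\medskip

Section \ref{s:ex} treats the example of \cite[\S8.3]{BCZ-K}, a cone of two curves that bound bigons of area $a$. The lower bound stated there is $a/16$, and it is suggested that the energy needed to reach an embedding is $a$. We prove that the infimum of the weights is $a/2$, the value given by \eqref{eq:lin}. We also reach an embedding by exact homotopies of Hofer length arbitrarily close to $a/2$.

\medskip

The proof of \eqref{eq:new} keeps the strategy of \cite{BCZ-K}, which is to compare the endomorphisms of the cone with those of $N$ and to count bars. It is combined with the $L^1$ control of Euler characteristic curves by barcodes, which appears in the work of D{\l}otko and Gurnari \cite{DG}. Most of the work in this paper goes into \eqref{eq:inf} and \eqref{eq:lin}. Two questions are not settled here. We do not know whether \eqref{eq:inf} can be approached inside a prescribed manifold $X$, or whether a bound of order $1/n_D$ that is independent of $N$ holds without the discreteness assumption.

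\section{Prerequisites}\label{s:pre}

We follow the conventions of \cite{BCZ-K}. Coefficients are in $\Z_2$ and differentials have degree $-1$.

\subsection{Novikov polynomials}

Let $\La_P$ be the ring of finite sums $P=\sum c_\alpha t^\alpha$ with $c_\alpha\in\Z$ and $\alpha\in\R$. We put
\[
 \|P\|=\frac12\int_0^\infty\Bigl(\Bigl|\sum_{\alpha>s}c_\alpha\Bigr|
 +\Bigl|\sum_{\alpha<-s}c_\alpha\Bigr|\Bigr)ds .
\]
This is a semi-norm that vanishes exactly on the constants, and
\begin{equation}\label{eq:normbars}
 \|t^\alpha-t^\beta\|=\tfrac12|\alpha-\beta|,\qquad \|t^\alpha\|=\tfrac12|\alpha| .
\end{equation}
If $P(t^{-1})=\pm P(t)$, it agrees with the expression in \eqref{eq:new}. Suppose that such a $P$ is non-constant, with exponents $\alpha_1<\dots<\alpha_l$. Its gap is defined in \cite{BCZ-K} as
\[
 \gap(P)=\min\bigl\{\alpha_{i+1}-\max\{\alpha_i,0\}\ \big|\ 1\leq i<l,\ \alpha_{i+1}\geq0\bigr\},
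\]
and we let the gap of a constant be $0$. For $\max\{\alpha_{l-1},0\}\leq s<\alpha_l$ the sum $\sum_{\alpha>s}c_\alpha$ is a non-zero integer. Therefore
\begin{equation}\label{eq:gap}
 \|P\|\geq\gap(P).
\end{equation}

\subsection{Filtered complexes and barcodes}

A \emph{filtered complex} $C$ will be a chain complex with a finite homogeneous basis. Each basis element $x$, or \emph{generator}, has an action $\A(x)\in\R$, and the generators of action at most $s$ span a subcomplex $C^{\leq s}$. By the normal form theorem \cite{Bar,UZ}, a filtered change of basis splits $C$ into complexes with one or two generators. These give the bars $[\gamma,\infty)$ and $[\alpha,\beta)$ of the persistence homology of $C$; summands with $\alpha=\beta$ give no bar. It follows that
\begin{equation}\label{eq:euler}
 \chi_t(C):=\sum_x(-1)^{|x|}t^{\A(x)}
 =\sum_{[\alpha,\beta)}\pm(t^\alpha-t^\beta)+\sum_{[\gamma,\infty)}\pm t^\gamma .
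\end{equation}
We write $b(C)$ for the number of bars, in all degrees together, and $m(C)$ for the number of their finite endpoints. The normal form gives
\begin{equation}\label{eq:m}
 m(C)=2b(C)-\dim H(C)=\sum_{s\in\R}\dim H(C^{\leq s}/C^{<s}).
\end{equation}

\subsection{Fukaya triangulated persistence categories}\label{ss:fuk}

Let $(X^{2n},\lambda)$, $n\geq1$, be a complete Liouville manifold, equipped with a quadratic complex volume form $\Theta$ that is used to define gradings. Lagrangians are closed, connected, oriented, exact and embedded. They are marked by a grading and by a primitive $h_L$ of $\lambda|_L$. The shift $\Sigma^s$ adds $s$ to the primitive, and the translation $T$ changes the grading. A family $\X$ is \emph{admissible} if it consists of all the markings of finitely many pairwise transverse Lagrangians without triple points.

We use the following facts from \cite[Chapter 3]{BCZ-T}; see also \cite[\S2.5 and \S8.3]{BCZ-K}.
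\begin{itemize}
\item[(i)] There is a strictly unital $A_\infty$-category $\fuk(\X)$ whose operations do not increase action. For transverse $L,L'$ the complex $\hom(L,L')$ is generated by $L\cap L'$, with $\A(x)=h_{L'}(x)-h_L(x)$. The complex $\hom(L,L)$ is a Morse complex of $L$, placed in action $0$.
\item[(ii)] The filtered twisted complexes $Y=(\bigoplus F_i,\delta)$, where $F_i\in\X$ and $\delta$ is strictly triangular, of degree $-1$ and of action at most $0$, form a TPC $\C$. Its $\infty$-level $\C_\infty$ is the part of the usual derived Fukaya category that is generated by $\X$.
\item[(iii)] Up to equivalences that fix the Lagrangians, $\C$ is independent of the perturbation data. Enlarging $\X$ gives a TPC functor that fixes the Lagrangians.
\end{itemize}
We call the $F_i$ the \emph{terms} of $Y$, and write $H^s(Y,Y')$ for the total homology of $\hom(Y,Y')^{\leq s}$. The morphisms of the triangulated category $\C_0$ are the degree $0$ elements of $H^0(Y,Y')$. Since the twisting is triangular, we have:
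\begin{itemize}
\item[($*$)] If $Y$ and $Y'$ have terms $F_i$ and $F'_j$, then $\hom(Y,Y')$ has a chain of subcomplexes, spanned by generators, whose successive quotients are the complexes $\hom(F_i,F'_j)$.
\end{itemize}

An object $Z$ is \emph{$r$-acyclic} if its identity vanishes in $H^r(Z,Z)$. A morphism $\phi:Y\to Y'$ of $\C_0$ is an \emph{$r$-isomorphism} if its cone is $r$-acyclic. It then has a left $r$-inverse, that is, a class $\psi\in H^r(Y',Y)$ such that $\psi\phi$ is the image of the identity in $H^r(Y,Y)$. The cone of a morphism between an $r$-acyclic and an $r'$-acyclic object is $(r+r')$-acyclic, and so the composition of an $r$-isomorphism and an $r'$-isomorphism is an $(r+r')$-isomorphism \cite[Chapter 2]{BCZ-T}.

The group $K(\C)=K(\C_0)$ is a $\La_P$-module, with $t^s[Y]=[\Sigma^sY]$. By \cite[Theorem 6.1.1 and Corollary 8.1.2]{BCZ-K}, the formula $\kappa([Y],[Y'])=\chi_t(\hom(Y,Y'))$ defines a pairing on $K(\C)$ that is $\La_P$-linear in the second variable and satisfies
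\begin{equation}\label{eq:kappa}
 \kappa(A,B)(t)=(-1)^n\kappa(B,A)(t^{-1}),\qquad \kappa([L],[L])=\chi(L)\quad(L\in\X).
\end{equation}

We will also need Seidel's exact triangle \cite[Corollary 17.17]{Sei}. If $V$ is an exact Lagrangian sphere with Dehn twist $\tau_V$, then in the unfiltered derived Fukaya category
\begin{equation}\label{eq:seidel}
 \tau_VL\cong\Cone\bigl(HF(V,L)\otimes V\longrightarrow L\bigr).
\end{equation}

\subsection{Reduced decompositions}

A reduced decomposition $D$ of $N\in\X$, of weight $w(D)=r$, consists of exact triangles
\[
 T^{-1}F_i\longrightarrow Y_{i-1}\longrightarrow Y_i\longrightarrow F_i,
 \qquad F_i\in\X,\quad 1\leq i\leq n_D,
\]
in $\C_0$, with $Y_0=0$, and of an $r$-isomorphism $Y_{n_D}\to N$. This is the form in which the notion is used in \cite[\S8.1]{BCZ-K}. Equivalently, $D$ is an $r$-isomorphism $Y\to N$, where $Y$ is a filtered twisted complex with terms $F_1,\dots,F_{n_D}$. The category $\C$ embeds fully faithfully in the TPC of modules used in \cite{BCZ-K}, so the two categories have the same reduced decompositions of $N$.

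The class of $D$ is $[D]=\sum[T^{-1}F_i]=-[Y]$. We put
\begin{gather*}
 P_D=\kappa([D],[D])=\chi_t(\hom(Y,Y)),\\
 b(D)=\max_{i,j}b(\hom(F_i,F_j)),\qquad m(D)=\sum_{i,j}m(\hom(F_i,F_j)).
\end{gather*}
For $\F\subset\X$ closed under shifts and translations, $\mathscr R^{\F}(N)$ is the infimum of $n_D^2\,b(D)\,w(D)/\gap(P_D)$ over the reduced decompositions of $N$ with terms in $\F$ and $\gap(P_D)\neq0$.

\begin{rem}\label{r:count}
The displayed definition of the bar count in \cite{BCZ-K} takes a maximum over single degrees, while the proof of Lemma 8.1.5 there counts the bars of all degrees together. We use the second count. This is necessary: with the first one, \eqref{eq:old} does not hold with any positive constant, by Remark \ref{r:opt}(b).
\end{rem}

\section{The lower bound}\label{s:lower}

In this section we estimate the length and the number of the bars of $\hom(Y,Y)$ and deduce \eqref{eq:new}.

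\subsection{The bars of the endomorphism complex}

\begin{lem}\label{l:short}
Let $\phi:Y\to N$ be an $r$-isomorphism with $N\in\X$. The finite bars of $\hom(Y,Y)$ have length at most $2r$, and its infinite bars begin in $[-r,r]$.
\end{lem}

\begin{proof}
Let $\psi$ be a left $r$-inverse of $\phi$. Consider the persistence morphisms
\[
 H^s(Y,Y)\xrightarrow{\ \Phi\ }H^{s+r}(N,N)\xrightarrow{\ \Psi\ }H^{s+2r}(Y,Y)
\]
given by $\Phi(x)=\phi x\psi$ and $\Psi(z)=\psi z\phi$. Their composition is the structure map. The module $H^s(N,N)$ is zero for $s<0$, and its structure maps are isomorphisms for $s\geq0$.

If $x\in H^s(Y,Y)$ eventually dies, then so does $\Phi(x)$. Hence $\Phi(x)=0$, and $x$ is dead at level $s+2r$. If $x$ never dies, then $\Phi(x)\neq0$, so $s\geq-r$. Finally, every class $x$ at level $\infty$ equals $\Psi\Phi(x)$, and $\Phi(x)$ comes from level $0$. Hence $x$ comes from level $r$.
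\end{proof}

The next lemma is the analogue for endpoints of the bar count in \cite[Lemma 8.1.5]{BCZ-K}.

\begin{lem}\label{l:count}
If $Y$ and $Y'$ have terms $F_i$ and $F'_j$, then
\[
 m(\hom(Y,Y'))\leq\sum_{i,j}m(\hom(F_i,F'_j)).
\]
\end{lem}

\begin{proof}
Let $C=\hom(Y,Y')$. The chain of subcomplexes in ($*$) induces one on each $C^{\leq s}/C^{<s}$. The dimension of homology is subadditive in short exact sequences, so the claim follows from \eqref{eq:m}.
\end{proof}

\subsection{The inequality}

\begin{thm}\label{t:lower}
Every reduced decomposition $D$ of a Lagrangian $N\in\X$ satisfies
\begin{equation}\label{eq:lower}
 w(D)\ \geq\ \frac{2\,\|P_D\|}{m(D)}\ \geq\ \frac{\|P_D\|}{n_D\,(n_D-\frac12)\,b(D)} .
\end{equation}
In particular, $\mathscr R^{\F}(N)\geq1$ for every $\F\subset\X$.
\end{thm}

\begin{proof}
Let $r=w(D)$ and write $P_D=\chi_t(\hom(Y,Y))$ as a sum over bars, as in \eqref{eq:euler}. By Lemma \ref{l:short} and \eqref{eq:normbars}, the term of a finite bar has semi-norm at most $r$, and the term of an infinite bar has semi-norm at most $r/2$. In both cases this is $r/2$ for each finite endpoint. Lemma \ref{l:count} now gives $\|P_D\|\leq\frac r2\,m(D)$.

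For $i\neq j$ we have $m(\hom(F_i,F_j))\leq2b(D)$. The complex $\hom(F_i,F_i)$ has only infinite bars, so $m(\hom(F_i,F_i))\leq b(D)$. Thus $m(D)\leq(2n_D^2-n_D)\,b(D)$. The last assertion follows from \eqref{eq:gap}.
\end{proof}

\begin{rem}
The denominators in \eqref{eq:lower} are needed only because terms can cancel in $P_D$. Suppose that $P_D$ is non-constant and that every positive action of a generator of $\hom(Y,Y)$ is an exponent of $P_D$. The largest exponent is then either the beginning of an infinite bar or the end of a finite bar of length at least $\gap(P_D)$. In this case Lemma \ref{l:short} gives $w(D)\geq\frac12\gap(P_D)$.
\end{rem}

\section{Optimality}\label{s:opt}

We now construct reduced decompositions for which almost all the bars of $\hom(Y,Y)$ have length close to $2w(D)$, and lie at prescribed places.

\subsection{Main result}

Throughout this section $Q$ is a closed, connected, oriented manifold of dimension $n\geq1$.

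\begin{thm}\label{t:opt}
Let $P\in\La_P$ be non-constant, with $P(t^{-1})=(-1)^nP(t)$ and $P(1)=\chi(Q)$. Then
\[
 \inf\ n_D^2\,b(D)\,w(D)=\|P\|.
\]
The infimum is taken over all Liouville manifolds of dimension $2n$, all admissible families, and all reduced decompositions $D$, with $P_D=P$, of a Lagrangian diffeomorphic to $Q$. In particular, the infimum of $\mathscr R^{\F}(N)$ over all $X^{2n}$, $\X$, $\F$ and $N$ equals $1$.
\end{thm}

Both conditions on $P$ are necessary, by \eqref{eq:kappa} and because $Y\cong N$ in $\C_\infty$. We deduce the theorem from the following statement, which is proved in \S\ref{ss:constr}.

\begin{prop}\label{p:real}
Let $k\geq2$ and $b\geq\dim H_*(Q;\Z_2)$ be integers, and let $M=\binom k2b-(k-1)$. Let $r>0$ and
\[
 R(t)=\sum_{e=1}^M\varepsilon_e\,(t^{\beta_e}-t^{\alpha_e}),\qquad
 \varepsilon_e=\pm1,\quad 0<\beta_e-\alpha_e<2r .
\]
In some Liouville manifold there is a reduced decomposition $D$ of a Lagrangian diffeomorphic to $Q$ such that $n_D=k$, $b(D)=b$, $w(D)\leq r$ and
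\[
 P_D=\chi(Q)+R(t)+(-1)^nR(t^{-1}).
\]
If $Q=S^n$, each complex $\hom(F_i,F_j)$ has at most one bar in each degree.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:opt}]
The infimum is at least $\|P\|$ by Theorem \ref{t:lower}. For the converse, write the integer-valued step function $s\mapsto\sum_{\alpha>s}c_\alpha$ on $[0,\infty)$ as a signed sum of indicator functions of finitely many intervals, of total length $\|P\|$. Let $l$ be the number of these intervals. Fix $b$, and take $k$ so large that $M>l$. We can cut the intervals into exactly $M$ pieces $[\alpha_e,\beta_e)$ of length at most $\|P\|/(M-l)$. Give each piece the sign $\varepsilon_e$ of its interval.

The polynomials $P$ and $\chi(Q)+R(t)+(-1)^nR(t^{-1})$ then have the same coefficients at all non-zero exponents and the same value at $t=1$. So they are equal. Proposition \ref{p:real} applies with any $r>\|P\|/(2M-2l)$. Since $2M=(k-1)(kb-2)$, the ratio $k^2b/(2M-2l)$ tends to $1$ as $k\to\infty$. This proves the formula.

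For the last assertion take $Q=S^n$ and $P=t^a+(-1)^nt^{-a}$ with $a>0$. Then $\gap(P)=\|P\|=a$.
\end{proof}

\begin{rem}\label{r:opt}
(a) For $k,b\geq2$, let $C(k,b)$ be the least constant such that $\gap(P_D)\leq C(k,b)\,w(D)$ whenever $n_D=k$ and $b(D)=b$. Apply Proposition \ref{p:real} to $Q=S^n$, with $[0,a)$ cut into $M$ equal pieces. Together with \eqref{eq:lower} this gives, in every dimension,
\[
 (k-1)(kb-2)\ \leq\ C(k,b)\ \leq\ k\,(k-\tfrac12)\,b .
\]
We do not determine $C(k,b)$ exactly.

(b) Take $k=2$ and let $b\to\infty$ in these examples. The gap remains $a$ and there is at most one bar in each degree, while the weight tends to $0$. This proves the claim in Remark \ref{r:count}.

(c) Since the weight tends to $0$ in the proof above, no positive lower bound for $w(D)$ depends on $P_D$ alone. Related vanishing results for metrics on $K$-groups are due to Berkouk \cite{Ber} and to Biran, Cornea and Zhang \cite[\S7.1]{BCZ-K}.
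\end{rem}

\subsection{From isomorphisms to $r$-isomorphisms}

The first tool reads off the weight of an isomorphism from actions and degrees. We say that a pair $(Y,Y')$ is \emph{settled at level $\alpha$} if the quotient $\hom(Y,Y')/\hom(Y,Y')^{\leq\alpha}$ has no homology in degrees $0$, $1$ and $2$. This holds, for instance, if all the generators of these degrees have action at most $\alpha$. By ($*$), it holds for $(Y,Y')$ if it holds for all the pairs of terms $(F_i,F'_j)$.

\begin{lem}\label{l:lift}
Let $Y$ and $Y'$ be isomorphic in $\C_\infty$, and let $s>0$. Assume that the four pairs $(Y,Y)$, $(Y,Y')$, $(Y',Y)$ and $(Y',Y')$ are settled at all levels in $[s,3s]$. Then there is a $2s$-isomorphism $\Sigma^sY\to Y'$.
\end{lem}

\begin{proof}
The pair $(Y,Y')$ is settled at $s$, so the isomorphism is represented by a cycle $\phi$ of action at most $s$. Regard $\phi$ as a morphism $\Sigma^sY\to Y'$ of $\C_0$, and let $Z$ be its cone. The complex $C=\hom(Z,Z)$ is acyclic.

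The quotient $C/C^{\leq2s}$ is an iterated extension of four complexes. Two are the quotients for $(Y,Y)$ and $(Y',Y')$ at level $2s$. The other two are the quotients for $(Y,Y')$ at level $3s$ and for $(Y',Y)$ at level $s$, with degrees translated by $\pm1$. None of the four has homology in degree $1$. The exact sequence
\[
 0=H_1(C/C^{\leq2s})\longrightarrow H_0(C^{\leq2s})\longrightarrow H_0(C)=0
\]
shows that $Z$ is $2s$-acyclic.
\end{proof}

\subsection{A local model}

The second tool produces a bar by pushing two parallel sheets through each other, with opposite generating functions $\mp u$.

\begin{lem}\label{l:u}
Let $\alpha<\beta$ and $s>(\beta-\alpha)/4$. There is a compactly supported smooth function $u:\R^n\to\R$, with $|u|<s$, such that $q_1+2u(q)$ has exactly two critical points. They are non-degenerate, have consecutive indices, and have the values $\alpha$ and $\beta$.
\end{lem}

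\begin{proof}
After a translation in $q_1$ we may assume that $\beta=-\alpha=\ell$. Choose $\eta>0$ with $\ell+2\eta<2s$. By \cite[Lemma 8.2]{Mil} there is a function $v$ on $\R^n$, equal to $q_1$ outside a compact set, with exactly two critical points, which are non-degenerate, of consecutive indices, and have values $c_1<c_2$. Replacing $v$ by $\epsilon v(q/\epsilon)$ with $\epsilon$ small, we arrange that $|v-q_1|<\eta$ and $|c_1|,|c_2|<\eta$.

Choose an increasing diffeomorphism $\vartheta$ of $\R$, equal to the identity outside a compact set, such that $\vartheta(c_1)=-\ell$, $\vartheta(c_2)=\ell$ and $|\vartheta(y)-y|<\ell+\eta$ for all $y$. Let $\rho(q_2,\dots,q_n)\in[0,1]$ be compactly supported and equal to $1$ near the projection of the support of $v-q_1$; for $n=1$ take $\rho=1$. Put
\[
 f=(1-\rho)\,v+\rho\cdot(\vartheta\circ v).
\]
Near the support of $v-q_1$ we have $f=\vartheta\circ v$. Outside this support $v=q_1$, and so $\partial f/\partial q_1>0$. Hence $f$ has the required critical points. Moreover, $f-q_1$ has compact support and $|f-q_1|<\ell+2\eta$. Take $u=(f-q_1)/2$.
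\end{proof}

\subsection{The construction}\label{ss:constr}

\begin{proof}[Proof of Proposition \ref{p:real}]
Fix $s$ with $\frac14\max_e(\beta_e-\alpha_e)<s<\frac r2$. Let $u_e$ be the function given by Lemma \ref{l:u} for $\alpha_e$, $\beta_e$ and $s$.

\smallskip
\emph{Step 1: the manifold.} Assign to each $e\in\{1,\dots,M\}$ a pair $i(e)<j(e)$ in $\{1,\dots,k\}$, so that a pair $i<j$ is used $b-1$ times if $j=i+1$ and $b$ times otherwise. Let $L_1=Q$, and let $L_2,\dots,L_k$ and $G_1,\dots,G_M$ be $n$-spheres. Plumb their cotangent bundles so that $L_i$ meets $L_{i+1}$ in one point $y_i$, and $G_e$ meets each of $L_{i(e)}$ and $L_{j(e)}$ in one point. Let $X$ be the completion of the plumbing. Its standard Liouville form $\lambda$ restricts to zero on each zero section, and we take $h_{L_i}=0$.

The canonical quadratic volume forms of the cotangent bundles can be glued over the contractible plumbing regions. We obtain a form $\Theta$ for which the $L_i$ admit gradings. We choose these gradings successively so that $y_i$ has degree $-1$ in $\hom(L_{i+1},L_i)$.

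\smallskip
\emph{Step 2: the Lagrangians.} Near $G_e$, the Lagrangians $L_{i(e)}$ and $L_{j(e)}$ are two fibers of $T^*G_e$. Choose a chart $\R^n\subset G_e$, with coordinate $p$, in which these are the fibers over $0$ and over $\mathbf e_1=(1,0,\dots,0)$. Let $q$ be the fiber coordinate for which $d\lambda=dp\wedge dq$. For every $\rho_1$ there is $\rho_2>0$ such that the boxes
\[
 U_e=\{|p|<\rho_1,\ |q|<\rho_2\}
\]
are disjointly embedded in $X$ and meet $\bigcup L_i$ only in these fibers. Multiplying $\lambda$ and $q$ by a large constant, we make $\rho_2$ as large as we wish. So we may assume that the modifications below take place inside the boxes.

In $U_e$ write $\lambda=p\,dq-dg$. Since $\lambda$ restricts to zero on $G_e$, we can take $g(0,p)=0$. Since it restricts to zero on the two fibers, we then have $g(q,0)=0$ and $g(q,\mathbf e_1)=q_1$. A graph $\{p=df(q)\}$ carries the primitive $f-g$. With their primitives, $L_{i(e)}$ and $L_{j(e)}$ correspond to $f=0$ and $f=q_1$. Replace them by the graphs that correspond to
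\[
 f=-u_e\qquad\text{and}\qquad f=q_1+u_e,
\]
respectively. Doing this in all the boxes, we obtain embedded marked Lagrangians $F_1,\dots,F_k$, with $F_i$ Hamiltonian isotopic to $L_i$.

The $F_i$ intersect transversely and have no triple points. Their intersection points are the $y_i$, of action $0$, and the two critical points of $q_1+2u_e$ in each box. The latter have actions $\alpha_e$ and $\beta_e$ in $\hom(F_{i(e)},F_{j(e)})$.

\smallskip
\emph{Step 3: the degrees.} Consider two graphs in $U_e$, given by functions $f$ and $f'$, and graded by deformation from $L_{i(e)}$ and $L_{j(e)}$. A transverse intersection point, viewed as a morphism from the first to the second, has degree $d_e+\ind(f'-f)$. Here $\ind$ is the Morse index and the integer $d_e$ depends only on the box. As a morphism in the other direction it has degree $-n-d_e-\ind(f'-f)$.

The integers $d_e$ can be prescribed. Indeed, $X$ retracts onto the union of the zero sections. So there is a map $\zeta_e:X\to S^1$ that equals $1$ on all the $L_i$ and on all the $G_{e'}$ with $e'\neq e$, and winds once along a path in the chart of $G_e$ from $0$ to $\mathbf e_1$. Multiplying $\Theta$ by $\zeta_e^{\pm1}$ preserves the gradings of the $L_i$, the degrees of the $y_i$ and the other $d_{e'}$, and changes $d_e$ by one in either direction.

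We choose the $d_e$ to be at least $3$ and to differ pairwise by more than $n+1$. We fix their parities so that the generator of action $\beta_e$ has sign $\varepsilon_e$ in \eqref{eq:euler}. In particular:
\begin{itemize}
\item[($**$)] The intersection points of two graphs as above never have degree $-1$, $0$, $1$ or $2$, in either direction.
\end{itemize}

For $i<j$, the homology $HF(F_i,F_j)\cong HF(L_i,L_j)$ vanishes in degrees $\geq3$. By the separation of the degrees, the two generators in a box must therefore cancel each other, and they give the bar $[\alpha_e,\beta_e)$. The point $y_i$ gives an infinite bar. So $\hom(F_i,F_j)$ has exactly $b$ bars, in distinct degrees. The same argument applies to $\hom(F_j,F_i)$. The complex $\hom(F_i,F_i)$ has $\dim H_*(L_i;\Z_2)\leq b$ bars, which lie in distinct degrees when $L_i$ is a sphere.

\smallskip
\emph{Step 4: the twisted complex.} Put $N_1=L_1$ and $N_{j+1}=\tau_{L_{j+1}}N_j$. We claim that, in the unfiltered derived category, $N_j$ is an iterated extension of $L_1,\dots,L_j$, each used once. Assume this for $j$. Since $L_{j+1}$ is disjoint from $L_1,\dots,L_{j-1}$, the space $HF(L_{j+1},N_j)\cong HF(L_{j+1},L_j)$ is one-dimensional and lies in degree $-1$. Then \eqref{eq:seidel} gives the claim for $j+1$.

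Thus $N_k$, which is diffeomorphic to $Q$, is isomorphic to a twisted complex $Y=(\bigoplus F_i,\delta)$. By ($**$), every generator that occurs in $\delta$ has action $0$. So $Y$ is a filtered twisted complex.

We compute $\chi_t(\hom(Y,Y))$ from the generators. The Morse complexes contribute $\chi(Q)+(k-1)(1+(-1)^n)$. Each $y_i$ contributes $-1-(-1)^n$. The boxes contribute $R(t)+(-1)^nR(t^{-1})$. The sum is the required polynomial.

\smallskip
\emph{Step 5: the weight.} Fix $\epsilon>0$ with $2s+2\epsilon\leq r$. Let $L'_i=\psi(L_i)$, where $\psi$ is a generic $C^\infty$-small Hamiltonian diffeomorphism. The primitives of the $L'_i$ are the restrictions of a single function, of absolute value less than $\epsilon/2$. Hence all the generators of all the $\hom(L'_i,L'_j)$ have action $0$. As in Step 4, $N_k$ is isomorphic to a filtered twisted complex $Y'$ with terms $L'_1,\dots,L'_k$.

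We claim that all the generators of $\hom(F_i,L'_j)$ and $\hom(L'_j,F_i)$ of degree $0$, $1$ or $2$ have action at most $s$. The points of $F_i\cap L'_j$ lie close to the compact set $F_i\cap L_j$. If $i=j$, the difference of the primitives on this set is $0$ or $\pm u_e$. It is less than $s$ in absolute value, and this persists for small $\psi$. If $i\neq j$, an intersection point is either close to a plumbing point, and then its action is close to $0$, or it lies in a box, and then ($**$) applies. This proves the claim. By ($**$) again, the generators of $\hom(F_i,F_j)$ of these degrees have action $0$.

Next, apply the negative Liouville flow to $N_k$ for a long time. This is an isotopy of exact Lagrangians, hence it is Hamiltonian, and it multiplies the primitive by a factor that tends to $0$. After a small generic perturbation we obtain a Lagrangian $N\cong N_k$ with $|h_N|<\epsilon/2$, such that the $F_i$, the $L'_i$ and $N$ define an admissible family. All the generators between $N$ and the $L'_i$ have action at most $\epsilon$.

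In the TPC of this family, Lemma \ref{l:lift} gives a $2s$-isomorphism $\Sigma^sY\to Y'$ and a $2\epsilon$-isomorphism $\Sigma^\epsilon Y'\to N$. Together they give an $r$-isomorphism $Y\to\Sigma^{-s-\epsilon}N$.
\end{proof}

\section{Representatives of a fixed class}\label{s:class}

We turn to decompositions with a prescribed $K$-class. We first need to know when two twisted complexes have the same class.

\subsection{The $K$-group}

\begin{prop}\label{p:free}
Choose one marking for each Lagrangian underlying $\X$. The classes of the resulting objects $L_1,\dots,L_d$ form a basis of the $\La_P$-module $K(\C)$.
\end{prop}

\begin{proof}
These classes generate, because every object is a twisted complex. Suppose that $\sum p_i[L_i]=0$. By \S\ref{ss:fuk}(iii), the relation persists when $\X$ is enlarged. Hence $\sum p_i\,\kappa([V],[L_i])=0$ for every marked Lagrangian $V$ in general position with respect to $\X$.

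Let $V$ be a generic small Hamiltonian perturbation of $L_1$, given as the graph of $df$ over $L_1$, and let $x\in V\cap L_1$. Let $\rho$ be a function on $L_1$ that equals $1$ near $x$ and is supported in a small neighborhood of $x$. For small $\epsilon>0$, the graph $V'$ of $d(f+\epsilon\rho)$ meets the $L_i$ in the same points as $V$, with the same degrees. Only the action of $x$ changes. Subtracting the relations for $V$ and $V'$ gives $p_1(t^\alpha-t^{\alpha'})=0$ with $\alpha\neq\alpha'$. So $p_1=0$, and the other coefficients vanish for the same reason.
\end{proof}

\subsection{A linear bound}

Let now $L_1,\dots,L_d\in\X$ have distinct underlying Lagrangians; they need not exhaust $\X$. Let $A=\sum p_i[L_i]$. We write $|A|$ for the sum of the absolute values of all the coefficients of the $p_i$, and $b(\X)$ for the maximum of $b(\hom(L,L'))$ over $L,L'\in\X$.

Let $\Gamma\subset\R$ be the group generated by the actions of the generators of the complexes $\hom(L_i,L_j)$, and put
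\[
 E=\Gamma+\{\text{exponents of }p_1,\dots,p_d\}.
\]
If $\Gamma$ is discrete and $\kappa(A,A)$ is not constant, then $E$ is finite or periodic and has at least two points. In this case $\sigma(A)>0$ denotes the least distance between two distinct points of $E$. For example, $\Gamma=0$ for the zero sections of a plumbing.

\begin{thm}\label{t:class}
Assume that $P=\kappa(A,A)$ is not constant. Let $D$ be a reduced decomposition of a Lagrangian $N\in\X$ with $[D]=A$.
\begin{itemize}
\item[(i)] We have
\[
 w(D)\ \geq\ \frac{2\,\|P\|}{(|A|+1)\,b(\X)}\cdot\frac1{n_D+1}.
\]
\item[(ii)] If $\Gamma$ is discrete and the terms of $D$ are shifts and translates of $L_1,\dots,L_d$, then $w(D)\geq\sigma(A)/n_D$.
\end{itemize}
\end{thm}

The constant in (ii) cannot be increased, by Proposition \ref{p:ex}. The order $1/n_D$ is optimal in both parts, as the next example shows.

\begin{ex}
Let $L_1,L_2$ be the zero sections in the plumbing of two copies of $T^*S^n$. For $a>0$ and $\mu\geq1$ put
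\[
 Y=L_1\oplus\bigoplus_{l=0}^{\mu-1}
 \Cone\bigl(\Sigma^{(l+1)a/\mu}L_2\longrightarrow\Sigma^{la/\mu}L_2\bigr),
\]
where the maps are given by the unit. The class $[Y]=[L_1]+(1-t^a)[L_2]$ does not depend on $\mu$, and it has $\sigma=a$. Its self-pairing is not constant, since the coefficient of $t^a$ is odd. The cones are $a/\mu$-acyclic. So the projection $Y\to L_1$ is a reduced decomposition with $n_D=2\mu+1$ and weight $2a/(n_D-1)$.
\end{ex}

\subsection{Proof of Theorem \ref{t:class}}

Write $k=n_D$ and $r=w(D)$, and let $Y\to N$ be the $r$-isomorphism. The statement is not affected by the sign of $A$, so we change this sign and assume that $[Y]=A$.

\begin{proof}[Proof of (i)]
The cone $Z$ of $Y\to N$ is $r$-acyclic and has $k+1$ terms. Let $L\in\X$. All the bars of $\hom(L,Z)$ are finite, of length at most $r$, and by Lemma \ref{l:count} there are at most $(k+1)\,b(\X)$ of them. The same is true of $\hom(Z,L)$. So $\kappa([L],[Z])$ and $\kappa([Z],[L])$ have semi-norm at most $\frac r2(k+1)\,b(\X)$. From $A=[N]-[Z]$ we get
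\[
 P=\kappa([N],[N])-\kappa([Z],[N])-\kappa(A,[Z]).
\]
The first term is constant, and $A$ is a sum of $|A|$ classes of elements of $\X$. Hence $\|P\|\leq\frac r2(|A|+1)(k+1)\,b(\X)$.
\end{proof}

Part (ii) rests on the following property of the elimination procedure that leads to the normal form.

\begin{lem}\label{l:blocks}
Let $C$ be a filtered complex whose finite bars have length at most $\ell$. Suppose that its generators are partitioned into blocks, and that $\A(x)-\A(y)>\ell$ whenever $y$ occurs in $dx$ and $x,y$ lie in different blocks. If no generator in a block $B$ has an action at which an infinite bar begins, then $\sum_{x\in B}(-1)^{|x|}=0$.
\end{lem}

\begin{proof}
We use induction on the number of generators. If $d=0$, then $B$ is empty. Otherwise write $dx=\sum_y d_{xy}\,y$, and choose a non-zero entry $d_{xy}$ for which the drop $\epsilon=\A(x)-\A(y)$ is minimal. Replace $y$ by $dx$, and replace each generator $z\neq x$ of the same degree as $x$ by $z+d_{zy}\,x$. By the minimality of $\epsilon$ this is a filtered change of basis. It splits $C$ as $\langle x,dx\rangle\oplus C'$, where $C'$ is spanned by the other generators and has the entries
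\[
 d'_{zv}=d_{zv}+d_{zy}\,d_{xv}.
\]
The first summand shows that $\epsilon\leq\ell$. So $x$ and $y$ lie in the same block, and their signs cancel.

It remains to check the hypothesis for $C'$. Let $z$ and $v$ lie in different blocks, with $d_{zy}\,d_{xv}\neq0$. One of these two entries joins different blocks, so it has drop greater than $\ell$. The other has drop at least $\epsilon$. Therefore
\[
 \A(z)-\A(v)=\bigl(\A(z)-\A(y)\bigr)+\bigl(\A(x)-\A(v)\bigr)-\epsilon>\ell .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $kr<\sigma=\sigma(A)$. The idea is to round the shifts of the terms of $Y$ to points of $E$, and to apply Lemma \ref{l:blocks} to the blocks defined by the rounded actions. Each term $F_i$ is a translate of $\Sigma^{a_i}L$ for some $L\in\{L_1,\dots,L_d\}$. By Proposition \ref{p:free}, the set
\[
 E'=\Gamma+\{a_1,\dots,a_k\}
\]
contains $E$. Since $P$ is not constant we have $|A|\geq2$, so at least two indices $i$ have $a_i\in E$. A term with $a_i\notin E$ must cancel in $K(\C)$ against another term with the same shift. Hence $E'\setminus E$ consists of at most $(k-2)/2$ orbits of $\Gamma$.

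Join two points of $E'$ if their distance is at most $2r$, and call the connected components \emph{clusters}. They are intervals of the ordered set $E'$, and $\Gamma$ permutes them. We claim that a cluster contains at most one point of $E$. If not, it contains two consecutive points $e<e'$ of $E$. Since $E$ is $\Gamma$-invariant, the points of $E'$ strictly between $e$ and $e'$ lie in distinct orbits. There are thus at most $(k-2)/2$ of them, and
\[
 e'-e\leq2r\Bigl(\frac{k-2}2+1\Bigr)=kr<\sigma,
\]
which is impossible. If the cluster of $a\in E'$ meets $E$, we call $a$ \emph{anchored} and write $\bar a$ for the point of $E$ in this cluster. Note that $\overline{a+\gamma}=\bar a+\gamma$ for $\gamma\in\Gamma$.

A generator $x\in\hom(F_i,F_j)$ of $\hom(Y,Y)$ has action $\gamma(x)+a_j-a_i$, with $\gamma(x)\in\Gamma$. If $a_i$ and $a_j$ are both anchored, put
\[
 \nu(x)=\gamma(x)+\bar a_j-\bar a_i .
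\]
Let $B_\nu$ be the block of the generators with a given value $\nu$. The generators for which $\nu(x)$ is not defined form one further block.

We verify the hypothesis of Lemma \ref{l:blocks} with $\ell=2r$. The bound on the bars is Lemma \ref{l:short}. Suppose that $y$ occurs in $dx$ and that $\A(x)-\A(y)\leq2r$. Then $y$ occurs in an $A_\infty$-product of $x$ with some generators $z_1,\dots,z_l$, $l\geq0$, that occur in $\delta$. The shifts cancel along this composable sequence, and so
\[
 \A(x)-\A(y)=\sum_h\bigl(-\A(z_h)\bigr)
 +\Bigl(\gamma(x)+\sum_h\gamma(z_h)-\gamma(y)\Bigr).
\]
Each summand is non-negative, because $\delta$ and the $A_\infty$-operations do not increase action. So each is at most $2r$. The last one belongs to $\Gamma$, and $2r\leq kr<\sigma$, so it is zero. If $z_h\in\hom(F_i,F_{i'})$, then $a_i$ and $\gamma(z_h)+a_{i'}$ are at distance at most $2r$ and lie in the same cluster. Thus $a_i$ is anchored exactly when $a_{i'}$ is, and in that case $\nu(z_h)=0$. It follows that $\nu(y)$ is defined exactly when $\nu(x)$ is, and that then $\nu(y)=\nu(x)+\sum_h\nu(z_h)=\nu(x)$. So $x$ and $y$ lie in the same block, as required.

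Consider the additive map that sends $t^a[L]$ to $t^{\bar a}[L]$ if $a$ is anchored, and to $0$ otherwise, for $a\in E'$ and $L\in\{L_1,\dots,L_d\}$. It is well defined by Proposition \ref{p:free}, and it fixes $A=\sum[F_i]$. Apply it to both arguments of $\kappa(A,A)$ and expand in generators. We find that
\[
 P=\sum_\nu\Bigl(\sum_{x\in B_\nu}(-1)^{|x|}\Bigr)t^\nu .
\]
Let $\nu>0$ and let $x\in B_\nu$ belong to $\hom(F_i,F_j)$. The cluster of $\gamma(x)+a_j$ lies strictly above the cluster of $a_i$, so $\A(x)>2r$. By Lemma \ref{l:short}, no infinite bar begins at $\A(x)$. Lemma \ref{l:blocks} now shows that $P$ has no positive exponent. By \eqref{eq:kappa}, $P$ is constant, contrary to the assumption.
\end{proof}

\section{An example}\label{s:ex}

\subsection{The least energy}

We return to the configuration of \cite[\S8.3]{BCZ-K}. The surface $X$ is the completed plumbing of two copies of $T^*S^1$. The curves $K$ and $L$ (called $Z_0$ and $Y$ there) are Hamiltonian isotopic to the two zero sections. They meet in three points $y',x,y''$, which have degrees $0,1,0$ and actions $0,a,0$ in $\hom(K,L)$. The complement of $K\cup L$ consists of two bigons of area $a$, which join $x$ to $y'$ and to $y''$, and of one region of infinite area.

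Let $\mathscr C=\Cone(y':K\to L)$, so that $\kappa([\mathscr C],[\mathscr C])=t^a-t^{-a}$. Let $S$ be the corresponding immersed curve, obtained by surgery at $y'$ with a small handle. A homotopy of immersions $j_\tau:S^1\to X$ is \emph{exact} if $d\lambda(\partial_\tau j_\tau,dj_\tau(\cdot))=dH_\tau$ for functions $H_\tau$ on $S^1$. Its \emph{Hofer length} is $\int(\max H_\tau-\min H_\tau)\,d\tau$.

\begin{prop}\label{p:ex}
\mbox{}
\begin{itemize}
\item[(i)] The infimum of the numbers $r$ for which there is an $r$-isomorphism from $\mathscr C$ to an embedded Lagrangian, in some admissible family containing $K$ and $L$, is $a/2$.
\item[(ii)] Let $r>a/2$. If the handle is small enough, an exact homotopy of Hofer length less than $r$ takes $S$ to an embedded curve.
\end{itemize}
\end{prop}

Thus, if energy is understood as Hofer length, the value $a$ proposed in the final remark of \cite{BCZ-K} is not sharp. The factor $2$ is gained by moving both branches of $S$ at once.

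\subsection{Proof of Proposition \ref{p:ex}}

Here $\Gamma=E=a\Z$ and $n_D=2$. So the lower bound in (i) follows from Theorem \ref{t:class}(ii). For the rest of the proof fix $r>a/2$ and $s\in(a/4,r/2)$.

\smallskip
\emph{The deformation.} Take $\eta\in(0,a/4)$ with $a/2+\eta<2s$. Choose a function $u$ on $\R$, supported in the interval where $q>0$ and $|q^2/2-a/2|<\eta$, such that on this interval $q^2/2+2u$ rises to the value $a$, falls to $0$, and rises again, with two non-degenerate critical points. Then $|u|<s$. In a large rectangle in the $(q,p)$-plane, with area form $dp\wedge dq$, consider the arcs
\[
 K_\tau=\{p=-\tau u'(q)\},\qquad L_\tau=\{p=q+\tau u'(q)\},\qquad 0\leq\tau\leq1 .
\]
The arcs $K_1$ and $L_1$ cut the rectangle into two bigons of area $a$ and four outer regions. There is an embedding of the rectangle onto a neighborhood of the two bigons in $X$ under which $K$, $L$ and $y'$ correspond to $K_1$, $L_1$ and the origin. It preserves orientation, by Stokes' formula and the equality of the actions. Since the unbounded region of $X$ has infinite area, we can match the areas of the four outer regions as well. By Moser's argument we may take the embedding to be symplectic.

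We extend $K_\tau$ and $L_\tau$ by $K$ and $L$ outside the rectangle. They become embedded exact curves, and $K_0$ meets $L_0$ only at $y'$. Surgery of $K_\tau\cup L_\tau$ at $y'$ gives an exact homotopy from $S$ to an embedded curve. It is generated by $u$ on one branch, by $-u$ on the other, and by $0$ elsewhere. Its Hofer length is less than $2s<r$. This proves (ii).

\smallskip
To finish (i), put $\mathscr C_\tau=\Cone(y':K_\tau\to L_\tau)$. Fix a small $\theta>0$, and then a fine generic subdivision $1-\theta=\tau_1>\dots>\tau_l=0$. To obtain an admissible family, move each pair $(K_{\tau_i},L_{\tau_i})$ by a generic Hamiltonian diffeomorphism. These perturbations are chosen last and are arbitrarily small, and we leave them out of the notation. For $\tau\neq\tau'$, all the actions in $\hom(K_\tau,K_{\tau'})$ and in $\hom(L_\tau,L_{\tau'})$ are less than $|\tau-\tau'|\,s$ in absolute value.

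\smallskip
\emph{From $\mathscr C_1$ to $\mathscr C_{1-\theta}$.} Lemma \ref{l:lift} gives $2\theta s$-isomorphisms
\[
 \phi_K:\Sigma^{\theta s}K_1\to K_{1-\theta},\qquad
 \phi_L:\Sigma^{\theta s}L_1\to L_{1-\theta}.
\]
The products $\phi_L\circ y'$ and $y'\circ\phi_K$ are homologically non-trivial cycles of degree $0$ in $\hom(K_1,L_{1-\theta})$. For small $\theta$ this complex has two generators of degree $0$, which we still call $y'$ and $y''$. A triangle that contributes $y''$ to one of the products has energy $O(\theta)$. One of its sides, on $K_1$ for the first product and on $L_{1-\theta}$ for the second, runs from $y'$ to $y''$. This side passes through a point whose distance from the other two curves is bounded below independently of $\theta$. The monotonicity lemma excludes such a triangle when $\theta$ and the perturbations of the Cauchy--Riemann equation are small. Hence both products equal $y'$. The $3\times3$ lemma, applied to the resulting commutative square in $\C_0$, gives a $4\theta s$-isomorphism $\Sigma^{\theta s}\mathscr C_1\to\mathscr C_{1-\theta}$.

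\smallskip
\emph{From $\mathscr C_{1-\theta}$ to $\mathscr C_0$.} Let $\tau,\tau'\leq1-\theta$. The actions in $\hom(K_\tau,L_{\tau'})$ are the critical values of $q^2/2+(\tau+\tau')u$. On the support of $u$ we have $q^2/2+2u\geq0$, and therefore
\[
 \frac{q^2}2+(\tau+\tau')u\ \geq\ \Bigl(1-\frac{\tau+\tau'}2\Bigr)\frac{q^2}2\ >\ c:=\frac{\theta a}4 .
\]
So all the generators other than $y'$ have action greater than $c$. The barcode has a single infinite bar. Its endpoint is an action value that depends continuously on $(\tau,\tau')$, and it is $0$ at $(0,0)$. Hence $y'$ generates the homology for all these $\tau,\tau'$, and the quotient of the complex by $y'$ is acyclic. The actions in $\hom(L_{\tau'},K_\tau)$ are the negatives of those above.

It follows that both pairs $(K_\tau,L_{\tau'})$ and $(L_{\tau'},K_\tau)$ are settled at all levels between the size of the perturbations and $c$. It also follows that the $\mathscr C_{\tau_i}$ are isomorphic in $\C_\infty$, since each is the cone of the only non-zero morphism between the two curves. Put $s_i=(\tau_i-\tau_{i+1})\,s$, and take the subdivision so fine that $3s_i<c$. Lemma \ref{l:lift} gives $2s_i$-isomorphisms $\Sigma^{s_i}\mathscr C_{\tau_i}\to\mathscr C_{\tau_{i+1}}$. Their weights add up to less than $2s$.

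\smallskip
\emph{From $\mathscr C_0$ to an embedded curve.} By \eqref{eq:seidel}, $\mathscr C_0$ is isomorphic to $\tau_{K_0}L_0$ in the unfiltered category. This curve is Hamiltonian isotopic to a surgery $N$ of $K_0$ and $L_0$ at their only common point. Given $\epsilon>0$, take a small enough handle and perturb $N$ slightly into general position. For a suitable primitive on $N$, all the actions between $N$ and $K_0$ or $L_0$ are then less than $\epsilon$ in absolute value. Lemma \ref{l:lift} gives a $2\epsilon$-isomorphism $\Sigma^\epsilon\mathscr C_0\to N$.

\smallskip
The composition of these maps goes from $\mathscr C=\mathscr C_1$ to a shift of $N$ and has weight at most $4\theta s+2s+2\epsilon$. This is less than $r$ when $\theta$ and $\epsilon$ are small. \qed

\end{document}
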